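\documentclass{amsart}
\usepackage{mathptmx, amssymb, enumerate, colonequals}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\def\ge{\geqslant}
\def\le{\leqslant}
\def\tilde{\widetilde}
\def\bar{\overline}
\def\to{\longrightarrow}
\def\mapsto{\longmapsto}
\def\ffield{\operatorname{frac}}
\def\pf{\operatorname{pf}}
\def\bsx{\boldsymbol{x}}
\def\bsy{\boldsymbol{y}}
\def\frakb{\mathfrak{b}}
\def\NN{\mathbb{N}}
\def\QQ{\mathbb{Q}}
\def\ZZ{\mathbb{Z}}

\begin{document}
\title[Lifting differential operators on invariant rings]{An elementary proof that differential operators on classical invariant rings do not lift modulo $p$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Jeffries and Singh answered a question of Smith and Van den Bergh by showing that, apart from the smallest sizes, the Frobenius trace on a generic determinantal or Pfaffian hypersurface has no lift to a differential operator modulo $p^2$. For the symmetric $3\times3$ determinant they showed that the same holds when $p=2$, whereas for odd $p$ all operators lift to the integers. Their proofs go through local cohomology supported on the diagonal. We prove all of these statements without cohomology. Each failure of lifting comes down to a single binomial expansion, and the positive statement to an explicit formula that extends an operator from the degree zero part of a graded ring.
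\end{abstract}
\maketitle

\section{Introduction}
\label{section:intro}

The differential operators on a polynomial ring over a field of characteristic zero form a simple ring. Levasseur and Stafford~\cite{LS} showed that many classical invariant rings share this property, and Smith and Van den Bergh~\cite{SV} proved a simplicity theorem for invariants of linearly reductive groups in positive characteristic. To pass between the two settings, one takes a model $R$ over $\ZZ$ and compares rings of differential operators by means of the reduction map
\[
D_R\ \to\ D_{R/pR}.
\]
For $R$ a model of an invariant ring, \cite[Question~5.1.2]{SV} asks whether this map is surjective for almost all primes $p$. Jeffries and Singh showed that it can fail to be surjective for every~$p$. The purpose of this note is to give a short proof of their theorem; the Frobenius trace is recalled in~\S\ref{subsection:trace}.

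\begin{theorem}[{\cite[Theorem~1.2]{JS}}]
\label{theorem:main}
Let $p$ be a prime, and let $R\colonequals\ZZ[X]/(f)$, where the matrix of indeterminates $X$ and the polynomial $f$ are as in one of the following cases:
\begin{enumerate}[\,\rm(a)]
\item $X$ is generic of size $n\times n$, with $n\ge3$, and $f=\det X$;
\item $X$ is alternating of size $n\times n$, with $n\ge4$ even, and $f=\pf X$;
\item $X$ is symmetric of size $3\times3$, and $f=\det X$.
\end{enumerate}
In cases {\rm(a)} and {\rm(b)}, and in case {\rm(c)} with $p=2$, no differential operator on $R/p^2R$, and hence none on $R$, induces the Frobenius trace on $R/pR$. In case {\rm(c)} with $p$ odd, every differential operator on $R/pR$ is induced by one on $R$.
\end{theorem}

The proof in \cite{JS}, which is the only one that we know of, builds on \cite{Je}. It identifies $D_R$ with a local cohomology module of $R\otimes_\ZZ R$, computes the Bockstein of the Frobenius trace by means of $p$-derivations, and specializes the result to a local cohomology class of $R$. This class is shown to be nonzero by ruling out an infinite family of ideal memberships, using multigradings. For case~(c) with $p$ odd, the proof determines the radical of the diagonal ideal in a polynomial ring in twelve variables, and then uses a Mayer--Vietoris sequence and a vanishing theorem for local cohomology with determinantal support.

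We instead apply a supposed lift to one element. A differential operator on $R/p^2R$ commutes with $q$-th powers, for $q$ a large power of $p$. It therefore acts on the quotient by any ideal generated by $q$-th powers, where, being additive, it preserves the elements killed by~$p$. For the quadric $f=x_1y_1+x_2y_2+x_3y_3$, which is the $4\times4$ Pfaffian, this is nearly the whole proof. In $R/(p^2,y_1^q,y_2^q,y_3^q)$ the monomial
\[
(x_1y_1x_2y_2)^{p-1}(y_1y_2y_3)^{q-p}
\]
is killed by $p$, by the binomial theorem. Its Frobenius trace is $(y_1y_2y_3)^{q-p}$, which is not killed by $p$, as one sees on setting each $x_i$ to zero. Proposition~\ref{proposition:criterion} puts this argument in a form that covers all three cases: it suffices to exhibit one ideal membership and to read off one coefficient.

Several ingredients have been used before. The stability of $p$-torsion under differential operators is exploited in \cite{BBLSZ}, and the $p$-torsion produced by binomial coefficients on the quadric above goes back to \cite[\S4]{Si}. Our choices of the variables to be set to zero are guided by the specializations in \cite[\S\S6--8]{JS}. For case~(c) with $p$ odd, we use the embedding of $R[1/2]$ in a polynomial ring from \cite[\S8]{JS}; we then extend the operator, lift it, and project back. This is how toric rings are treated in \cite[\S5]{JS}, using \cite[\S6]{BJNB} and \cite[Proposition~3.1]{Sm}. The extension is supplied here by Lemma~\ref{lemma:extension}, an explicit variant of the extension results of \cite[\S6]{BJNB}. We assume no result from these papers; the one fact that we quote is the standard description of differential operators on a polynomial ring.

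Background is collected in \S\ref{section:preliminaries}, and the criterion is proved in \S\ref{section:torsion}. Cases (b), (a), and (c) of Theorem~\ref{theorem:main} occupy \S\ref{section:pfaffian}, \S\ref{section:determinant}, and \S\ref{section:symmetric}, respectively.

\section{Preliminaries}
\label{section:preliminaries}

\subsection{Differential operators}

Let $S$ be a commutative ring, $M$ an $S$-module, and $\delta\colon S\to M$ an additive map. For $s\in S$, the commutator $[\delta,s]$ is the map $t\mapsto\delta(st)-s\delta(t)$. One calls~$\delta$ a \emph{differential operator} of order at most $n$ if all of its $(n+1)$-fold iterated commutators vanish, and writes $D_S$ for the ring of differential operators $S\to S$. Restricting a differential operator to a subring, or following it by a linear map, gives a differential operator.

Let $S=A[x_1,\dots,x_d]$, where $A$ is $\ZZ$ or $\ZZ[1/2]$. For $\alpha\in\NN^d$, let $\partial_\alpha$ be the $A$-linear map with
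\[
\partial_\alpha(x^\beta)\ =\ \binom{\beta_1}{\alpha_1}\cdots\binom{\beta_d}{\alpha_d}x^{\beta-\alpha}.
\]
The differential operators $S\to M$ are exactly the finite sums $s\mapsto\sum_\alpha\partial_\alpha(s)m_\alpha$ with $m_\alpha\in M$; see \cite[\S16.8 and Th\'eor\`eme~16.11.2]{Gr}. Lifting the elements $m_\alpha$ gives:

\begin{lemma}
\label{lemma:lift}
Let $S$ be a polynomial ring as above, and $M\to N$ a surjection of $S$-modules. Then each differential operator $S\to N$ lifts to a differential operator $S\to M$.\qed
\end{lemma}

The next lemma is also well known; compare \cite[Theorem~1.4.9]{Ye} and \cite[\S2.2]{BQ}. Throughout, $p$ is a prime and $q\ge p$ denotes a power of $p$.

\begin{lemma}
\label{lemma:powers}
Let $S$ be a commutative ring.
\begin{enumerate}[\,\rm(a)]
\item If $\delta\colon S\to M$ is a differential operator and $p^2M=0$, then for all large $q$ one has $\delta(s^qt)=s^q\delta(t)$ for all $s,t\in S$.
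\item If $S$ is a finitely generated $\ZZ/p\ZZ$-algebra, then each $S^q$-linear map $\delta\colon S\to S$ is a differential operator.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix $s\in S$, and set $\delta_0\colonequals\delta$ and $\delta_{i+1}\colonequals[\delta_i,s]$. Then
\[
\delta(s^qt)\ =\ \sum_{i=0}^q\binom{q}{i}s^{q-i}\delta_i(t).
\]
In (a), let $n$ be the order of $\delta$. The terms with $i>n$ vanish, and for large $q$ so do those with $1\le i\le n$, since $p^2$ then divides $\binom{q}{i}=\frac{q}{i}\binom{q-1}{i-1}$. In (b), the formula gives $\delta_q=0$. The order in which commutators are taken is immaterial, so if $S$ has $d$ generators, each $dq$-fold commutator of $\delta$ with generators vanishes. This suffices, as $[\delta,st]=[\delta,s]\circ t+s\circ[\delta,t]$.
\end{proof}

\subsection{Frobenius trace}
\label{subsection:trace}

Let $S=\ZZ[x_1,\dots,x_d]$, and set $\Phi\colonequals\partial_{p-1,\dots,p-1}$. Modulo $p$, the integer $\binom{b}{p-1}$ is $1$ if $b\equiv-1\bmod p$, and is $0$ otherwise. Hence, modulo $p$,
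\begin{equation}
\label{equation:trace}
\Phi(x^\beta)\ \equiv\
\begin{cases}
x^\beta/(x_1\cdots x_d)^{p-1}&\text{if $\beta_i\equiv-1\bmod p$ for each $i$,}\\
0&\text{otherwise.}
\end{cases}
\end{equation}
In particular $\Phi(s^pt)\equiv s^p\Phi(t)\bmod p$. For $R=S/(f)$, it follows that $s\mapsto\Phi(f^{p-1}s)$ induces a differential operator on $R/pR$. This is the \emph{Frobenius trace} of \cite[\S3.4]{JS}.

\section{Integer torsion and the Frobenius trace}
\label{section:torsion}

All of the negative assertions will be deduced from the following criterion.

\begin{proposition}
\label{proposition:criterion}
Let $S\colonequals\ZZ[\bsx,\bsy]$, with $\bsx\colonequals x_1,\dots,x_m$ and $\bsy\colonequals y_1,\dots,y_k$. Let $f\in(p,\bsx)$ be a polynomial not divisible by $p$, and set $R\colonequals S/(f)$. Take positive integers $e_1,\dots,e_k$ and elements $g_1,\dots,g_k$ of $S$ with
\[
g_j\ \equiv\ y_j^{e_j}\mod(p,\ x_1^p,\ \dots,\ x_m^p).
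\]
Suppose that there is an element $u\in S$ such that
\begin{enumerate}[\,\rm(i)]
\item $pu\in(p^2,\ f,\ g_1,\ \dots,\ g_k)$, and
\item the coefficient of $\mu\colonequals\prod_ix_i^{p-1}\prod_jy_j^{e_j-1}$ in $f^{p-1}u$ is not divisible by $p$.
\end{enumerate}
Then no differential operator on $R/p^2R$ induces the Frobenius trace on $R/pR$.
\end{proposition}

\begin{proof}
Suppose that $\delta\in D_{R/p^2R}$ does. With bars denoting images in $R/p^2R$, the map $s\mapsto\delta(\bar{s})-\bar{\Phi(f^{p-1}s)}$ is a differential operator $S\to pR/p^2R$. By Lemma~\ref{lemma:lift}, it lifts along the surjection $s\mapsto p\bar{s}$ to some $\varepsilon\in D_S$. Thus $\delta$ is induced by the operator $\xi\in D_S$ with
\[
\xi(s)\colonequals\Phi(f^{p-1}s)+p\varepsilon(s).
\]
In particular, given $s\in S$, there exists $h\in S$ with $\xi(fs)\equiv fh\bmod p^2$. Modulo $p$ this reads $f^p\Phi(s)\equiv fh$, and canceling $f$ in the domain $S/pS$ shows that $h\in(p,f)$. Hence
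\begin{equation}
\label{equation:multiples}
\xi(fS)\ \subseteq\ (p,f)^2\ \subseteq\ (p^2,\bsx).
\end{equation}

By Lemma~\ref{lemma:powers}(a), we may choose $q$ such that $\xi$ commutes with $q$-th powers modulo~$p^2$. Set $v\colonequals u(g_1\cdots g_k)^{q-1}$. Then $pv\in(p^2,f,g_1^q,\dots,g_k^q)$ by~(i). Applying $\xi$ and using~\eqref{equation:multiples},
\[
p\,\xi(v)\ \in\ (p^2,\ \bsx,\ g_1^q,\ \dots,\ g_k^q)\ =\ (p^2,\ \bsx,\ y_1^{e_1q},\ \dots,\ y_k^{e_kq});
\]
the equality holds because elements of $S/(\bsx)$ that agree modulo $p$ have $q$-th powers that agree modulo $p^2$. So $p$ divides the coefficient of $\prod_jy_j^{e_jq-p}$ in $\xi(v)$, and hence that in $\Phi(f^{p-1}v)$. By~\eqref{equation:trace}, $p$ then divides the coefficient of $\prod_ix_i^{p-1}\prod_jy_j^{e_jq-1}$ in $f^{p-1}v$. This contradicts~(ii), since
\[
f^{p-1}v\ \equiv\ f^{p-1}u\prod_jy_j^{e_j(q-1)}\mod(p,\ x_1^p,\ \dots,\ x_m^p).\qedhere
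\]
\end{proof}

We call $e_j$ the \emph{exponent} of $y_j$. In the next two sections, $g_j$ is simply $y_j^{e_j}$, and $\frakb$ denotes the ideal generated by the $y_j$ of exponent $1$. Note that $\frakb$ is contained in the ideal in~(i), and that the coefficient in~(ii) may be computed modulo $\frakb$ and the $p$-th powers of the variables $\bsx$.

\section{Pfaffian hypersurfaces}
\label{section:pfaffian}

Let $X=(x_{ij})$ be alternating of even size $n\ge4$, and $f\colonequals\pf X$. Recall that $f$ is a signed sum of monomials indexed by the perfect matchings of $\{1,\dots,n\}$.

\begin{proof}[Proof of Theorem~\ref{theorem:main}\,{\rm(b)}]
Take $\bsx$ to be $x_{12},\dots,x_{1n}$, so that $f\in(\bsx)$, and $\bsy$ to be the other variables. Give $x_{23},x_{24},x_{34}$ the exponent $p$, give $x_{56},x_{78},\dots,x_{n-1,n}$ the exponent $p+1$, and give the rest of $\bsy$ the exponent $1$. In a matching that survives modulo $\frakb$, the indices $2,3,4$ can be paired only with each other or with $1$, so one of them is paired with $1$. Hence
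\[
f\ \equiv\ t(z_1+z_2+z_3)\mod\frakb,
\]
where $t\colonequals x_{56}x_{78}\cdots x_{n-1,n}$ and
\[
z_1\colonequals x_{12}x_{34},\qquad z_2\colonequals-x_{13}x_{24},\qquad z_3\colonequals x_{14}x_{23}.
\]
Set $w\colonequals\prod_{j\ge5}x_{1j}^{p-1}$; thus $t=w=1$ if $n=4$. We apply Proposition~\ref{proposition:criterion} with
\[
u\colonequals tw(z_1z_2)^{p-1}.
\]

Modulo $(z_1+z_2+z_3,\ x_{23}^p,\ x_{24}^p,\ x_{34}^p)$, each of $z_1^p$, $z_2^p$, and $(z_1+z_2)^p$ vanishes, so
\[
0\ \equiv\ (z_1+z_2)^pz_2^{p-2}\ \equiv\ p(z_1z_2)^{p-1}.
\]
Multiplying by $tw$ gives~(i). Modulo $\frakb$ and the $p$-th powers of the variables $\bsx$, the elements $z_1^p$ and $z_2^p$ vanish as well, so
\[
f^{p-1}u\ \equiv\ t^pw(z_1z_2z_3)^{p-1}\ =\ \pm\mu,
\]
which gives~(ii).
\end{proof}

\section{Determinantal hypersurfaces}
\label{section:determinant}

Let $X=(x_{ij})$ be generic of size $n\ge3$, and $f\colonequals\det X$. The argument is the same, with four monomials in place of three.

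\begin{proof}[Proof of Theorem~\ref{theorem:main}\,{\rm(a)}]
Take $\bsx$ to be the $x_{ij}$ with $i\le2$ and $j\ge2$, and $\bsy$ to be the other variables. Modulo $(\bsx)$, the first two rows of $X$ are supported in one column, so $f\in(\bsx)$. Give $x_{11},x_{21},x_{32},x_{33}$ the exponent $2p-1$, give the diagonal entries $x_{44},\dots,x_{nn}$ the exponent $p+1$, and give the rest of $\bsy$ the exponent $1$. Modulo $\frakb$, the matrix $X$ is block upper triangular and $x_{31}$ vanishes. Hence
\[
f\ \equiv\ t(z_1+z_2+z_3+z_4)\mod\frakb,
\]
where $t\colonequals x_{44}\cdots x_{nn}$ and
\[
z_1\colonequals x_{11}x_{22}x_{33},\quad z_2\colonequals-x_{11}x_{23}x_{32},\quad z_3\colonequals-x_{21}x_{12}x_{33},\quad z_4\colonequals x_{21}x_{13}x_{32}.
\]
Set $w\colonequals\prod_{j\ge4}(x_{1j}x_{2j})^{p-1}$; thus $t=w=1$ if $n=3$. We apply Proposition~\ref{proposition:criterion} with
\[
u\colonequals tw(abc)^{p-1},\qquad\text{where }\ a\colonequals z_1,\quad b\colonequals z_2,\quad c\colonequals z_1+z_3.
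\]

For (i), work modulo $(z_1+z_2+z_3+z_4,\ x_{11}^{2p-1},\ x_{21}^{2p-1},\ x_{32}^{2p-1},\ x_{33}^{2p-1})$. Here $c=-z_2-z_4$, so
\[
a,b\in(x_{11}),\qquad a,c\in(x_{33}),\qquad b,c\in(x_{32}),\qquad c-a,\ c+b\in(x_{21}).
\]
If a monomial of degree $3p-3$ in $a,b,c$ is not $(abc)^{p-1}$, then one of its exponents is at most $p-2$. The other two add up to at least $2p-1$, so the monomial vanishes. Therefore
\[
0\ =\ (c-a)^p(c+b)^{p-1}c^{p-2}\ =\ (-1)^{p-1}p\,(abc)^{p-1}.
\]
Multiplying by $tw$ gives~(i).

For (ii), work modulo $\frakb$ and the $p$-th powers of the variables $\bsx$. Each $z_i^p$ vanishes, so $u\equiv tw(z_1z_2z_3)^{p-1}$, and
\[
f^{p-1}u\ \equiv\ t^pw(z_1z_2z_3z_4)^{p-1}\ =\ t^pw(x_{12}x_{13}x_{22}x_{23})^{p-1}(x_{11}x_{21}x_{32}x_{33})^{2p-2}\ =\ \mu.\qedhere
\]
\end{proof}

\section{Symmetric determinantal hypersurfaces}
\label{section:symmetric}

Let $X=(x_{ij})$ be symmetric of size $3$, and set $R\colonequals\ZZ[X]/(f)$, where
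\[
f\colonequals\det X\ =\ x_{33}\Delta-x_{11}x_{23}^2-x_{22}x_{13}^2+2x_{12}x_{13}x_{23}
\qquad\text{and}\qquad\Delta\colonequals x_{11}x_{22}-x_{12}^2.
\]
Since $f$ has degree one in $x_{33}$, with coprime coefficients, $R$ is a domain. We begin with odd primes, for which we need the following lemma.

\begin{lemma}
\label{lemma:extension}
Let $C$ be a domain of characteristic $p$, graded by an abelian group $G$ that has no $p$-torsion. Suppose that, for each $g\neq0$, the component $C_g$ contains nonzero elements $h,h'$ with $C[1/h]\cap C[1/h']=C$. Then each $(C_0)^q$-linear map $\delta\colon C_0\to C_0$ extends to a $C^q$-linear map $\tilde{\delta}\colon C\to C$.
\end{lemma}

\begin{proof}
Let $\tilde{\delta}$ be zero on the components whose degree is not in $qG$. To define it on $C_{qg}$, choose a nonzero $h\in C_{-g}$, and set
\[
\tilde{\delta}(c)\colonequals\delta(h^qc)/h^q\ \in\ C[1/h].
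\]
This is independent of $h$: if $h'$ is another choice, and $k\in C_g$ is nonzero, then
\[
(kh')^q\,\delta(h^qc)\ =\ \delta\big((khh')^qc\big)\ =\ (kh)^q\,\delta\big((h')^qc\big).
\]
Hence $\tilde{\delta}$ agrees with $\delta$ on $C_0$, and, by the hypothesis, takes values in $C$.

It remains to see that $\tilde{\delta}$ commutes with $b^q$ for each homogeneous $b$. If $c$ is homogeneous of degree not in $qG$, the same is true of $b^qc$, and $\tilde{\delta}$ kills both. For $c\in C_{qg}$, take $h$ as above, and a nonzero homogeneous $l$ with $\deg l=-\deg b$. Then
\[
\tilde{\delta}(b^qc)\ =\ \delta\big((lb)^qh^qc\big)/(lh)^q\ =\ b^q\,\tilde{\delta}(c).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theorem:main}\,{\rm(c)} for $p$ odd]
Grade $T\colonequals\ZZ[1/2][y_1,y_2,y_3,z_1,z_2,z_3]$ by $\deg y_i=1$ and $\deg z_i=-1$. Its degree zero part $B$ is generated by the products $y_iz_j$. The involution that interchanges $y_i$ and $z_i$ for each $i$ splits $B$ into eigenspaces, giving a $\ZZ/2\ZZ$-grading $B=B_+\oplus B_-$. Set
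\[
s_{ij}\colonequals y_iz_j+y_jz_i\ \in\ B_+\qquad\text{and}\qquad d_{ij}\colonequals y_iz_j-y_jz_i\ \in\ B_-,
\]
and let $A$ be the $\ZZ[1/2]$-algebra generated by the $s_{ij}$. The identities
\[
2y_iz_j=s_{ij}+d_{ij}\qquad\text{and}\qquad d_{ij}d_{kl}=s_{il}s_{jk}-s_{ik}s_{jl}
\]
show that $B=A+\sum Ad_{ij}$. Thus $B_+=A$, and $B$ is finite over $A$. As $\ffield(T)=\ffield(B)(y_1)$, with $y_1$ transcendental over $\ffield(B)$, the rings $B\otimes\QQ$ and $A\otimes\QQ$ have dimension $5$. The matrix $(s_{ij})$ has rank at most $2$, so $x_{ij}\mapsto s_{ij}$ defines a surjection $R[1/2]\to A$. It is injective, since $R$ is a domain and $\dim R\otimes\QQ=5$. We identify $R[1/2]$ with $B_+$, and write $\rho$ for the $R$-linear retraction $T\to B\to R[1/2]$ given by the two gradings.

Let bars denote reduction modulo $p$. Then $\bar{R}$ is the degree zero part of the $\ZZ/2\ZZ$-graded domain $\bar{B}$, which is the degree zero part of the $\ZZ$-graded polynomial ring $\bar{T}$. For coprime elements $h,h'$ of $\bar{T}$ one has $\bar{T}[1/h]\cap\bar{T}[1/h']=\bar{T}$; if they lie in $\bar{B}$, taking degree zero parts gives the same equality for $\bar{B}$. So Lemma~\ref{lemma:extension} applies to $\bar{B}$, using the pair $d_{12},d_{13}$, and to $\bar{T}$, using the pairs $y_1^j,y_2^j$ and $z_1^j,z_2^j$ for $j\ge1$.

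Now let $\delta\in D_{\bar{R}}$. By Lemma~\ref{lemma:powers}(a), it is $\bar{R}^{\,q}$-linear for some $q$, so two applications of Lemma~\ref{lemma:extension} extend it to a $\bar{T}^{\,q}$-linear endomorphism of $\bar{T}$. The extension is a differential operator by Lemma~\ref{lemma:powers}(b), and lifts to some $\xi\in D_T$ by Lemma~\ref{lemma:lift}. Then $\eta\colonequals\rho\circ\xi|_{R[1/2]}$ is a differential operator on $R[1/2]$ that induces $\delta$.

Finally, we clear denominators. If $\eta$ has order $n$, the vanishing of its $(n+1)$-fold commutators shows, by induction on degree, that $\eta(R)$ lies in the $R$-module generated by the values of $\eta$ on the monomials of degree at most $n$ in the $x_{ij}$. Hence $2^N\eta(R)\subseteq R$ for large~$N$. Taking $N$ divisible by $p-1$, the operator $2^N\eta|_R\in D_R$ induces $\delta$.
\end{proof}

For $p=2$ we return to Proposition~\ref{proposition:criterion}.

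\begin{proof}[Proof of Theorem~\ref{theorem:main}\,{\rm(c)} for $p=2$]
Take $\bsx$ to be $x_{11},x_{22},x_{33}$, so that $f\in(2,\bsx)$, and $\bsy$ to be $x_{12},x_{13},x_{23}$, each with exponent $4$. Set
\[
g_1\colonequals\Delta^2,\qquad g_2\colonequals x_{13}^4,\qquad g_3\colonequals x_{23}^4,\qquad u\colonequals x_{11}x_{22}x_{12}x_{13}^3x_{23}^3,
\]
and note that $g_1\equiv x_{12}^4\bmod(2,x_{11}^2)$. Squaring the congruence $x_{33}\Delta\equiv x_{11}x_{23}^2+x_{22}x_{13}^2$, which holds modulo $(2,f)$, gives
\[
x_{33}^2\Delta^2\ \equiv\ x_{11}^2x_{23}^4+2x_{11}x_{22}x_{13}^2x_{23}^2+x_{22}^2x_{13}^4\mod(4,f).
\]
As $2u$ is a multiple of the middle term on the right, (i) follows. Since $\mu=x_{33}x_{12}^2u$, the coefficient of $\mu$ in $fu$ is that of $x_{33}x_{12}^2$ in $f$, namely $-1$. This gives~(ii).
\end{proof}

\end{document}
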